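# Multicast Key Distribution With Arbitrary Coding

Claude

*Autonomous unpublished manuscript*

**Abstract**—A center must maintain a secret key for a changing group of $n$ users by broadcasting to them. It shares an independent key with each user, and all parties can call a random oracle. Key trees achieve $\lambda$-bit security with $O(\lambda\log n)$ bits per replaced user. Matching lower bounds are known in symbolic models, which exclude even the XOR of two keys. We prove lower bounds when the broadcasts are arbitrary functions of the keys and the oracle. With polynomially many oracle calls, $\Omega(\lambda\log n/\log\log n)$ bits per replacement are necessary, provided that the equality pattern of the users' calls has entropy at most $\lambda/100$. This holds whenever the membership history determines which key is used where. It also holds for every scheme whose security parameter is large compared with its number of calls. For synchronous schemes, a class containing the usual key trees, we remove the $\log\log n$ loss. Such a scheme, rekeying once every $d$ replacements, needs $\lambda\ln(n/d)$ bits per replacement in the long run.

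## I. Introduction

In multicast key distribution, a center keeps the members of a changing group supplied with a common key that former members cannot compute, even jointly. The basic measure of efficiency is the amount of communication per change of membership.

Wallner et al. [1] and Wong et al. [2] introduced key trees, which use $O(\log n)$ ciphertexts per change in a group of size $n$. Canetti et al. [3] and Sherman and McGrew [4] reduced this to about $\log_2 n$. Batched changes were studied by Li et al. [5].

Lower bounds for restricted classes of schemes were given by Canetti et al. [6], Yang and Lam [7], and Snoeyink et al. [8]. Micciancio and Panjwani [9] showed that about $\log_2 n$ ciphertexts are necessary in a symbolic model with nested encryption and pseudorandom generators. Anastos et al. [10] showed that replacing $d$ users costs $\Omega(d\log(n/d))$ ciphertexts, in a symbolic model that includes dual pseudorandom functions and secret sharing. Black-box lower bounds are known for related problems, such as group key agreement without a center [11] and hash-based vector commitments [12].

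These results leave open whether coding can make multicast rekeying much cheaper. To our knowledge, no superconstant lower bound on the number of ciphertexts was known for general schemes built from XOR and a hash function.

The difficulty is that a coded message may be used more than once. Broadcasting $Y_1\oplus Y_2\oplus Y_3$ gives a common secret to a holder of $Y_1$ and a holder of both $Y_2$ and $Y_3$. After $Y_1$ is exposed, the same broadcast can connect a holder of $Y_2$ with a holder of $Y_3$. It is therefore not enough to count the ciphertexts that an eviction makes obsolete. We instead track the entropy that the broadcasts remove from independent secrets.

Our contributions are the following.

- For synchronous schemes with arbitrary messages, we prove a lower bound of $\lambda\ln(n/d)$ bits per replacement (Theorem 1). The leading term for key trees is larger by a factor $1/\ln 2$.
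- Without synchrony, we prove a lower bound within a doubly logarithmic factor of key trees (Theorem 2 and Corollary 1). The messages, the storage and the local computation are unrestricted.

We do not determine whether the doubly logarithmic factor is necessary. Theorem 2 also gives no bound when the pattern of oracle calls has entropy comparable to $\lambda$ or larger.

Section II defines the model. Section III treats synchronous schemes and develops the main lemmas. Section IV treats general schemes.

## II. Problem Definition

*Notation:* Logarithms are to base 2, except for $\ln$. We write $[a:b]=\{a,\dots,b\}$, $Y_S=(Y_u)_{u\in S}$ and $M_{\le t}=(M_0,\dots,M_t)$.

There are $n\ge2$ slots and rounds $t\in[0:T]$. In round 0 the slots are occupied by users $1,\dots,n$. In round $t\ge1$, the occupant of slot $\sigma_t$ is evicted and replaced by user $n+t$. The *schedule* $\sigma$ is uniform on $[1:n]^T$. Let $G_t$ be the set of members after this replacement. A batch size $d\le n$ dividing $T$ is fixed, and $t$ is a *key round* if $d$ divides $t$. The basic problem has $d=1$.

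User $i$ shares with the center a key $W_i$, uniform on a finite set of any size. The user's private coins are included in $W_i$. The oracle $\mathcal O$ is a uniformly random function between finite sets. Let $\omega$ consist of the keys, the oracle and the center's coins. These are mutually independent and independent of $\sigma$.

**Definition 1.** In a *scheme*, the center broadcasts in round $t$ a finite-valued function $M_t$ of $(\omega,\sigma_{\le t})$. Each member $i\in G_t$ then runs a deterministic oracle algorithm on $\sigma_{\le t}$, $M_{\le t}$, $W_i$ and its earlier oracle answers. In a key round it outputs a key $K_{i,t}$. The *cost* is
$$B=H(M_{\le T}\mid\sigma).$$

The expected number of transmitted bits, under any prefix-free encoding, is at least $B$. Messages for setup and for joining users are counted.

Following [13], we let each member end a key round by calling the oracle on $(t,K_{i,t})$, in a part of the domain reserved for this purpose. Let $N\ge n(T+1)$ bound the total number of calls made by all users in any execution. The center's calls are not counted.

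**Definition 2.** A scheme is *correct* if, with probability at least $7/8$, the members agree on the key in every key round. It is *$\lambda$-secure*, for $\lambda>0$, if the following holds for every schedule, key round $t$ and member $i\in G_t$. No algorithm that receives $M_{\le t}$ and the keys of the users evicted by round $t$, and makes at most $2N$ oracle calls, outputs $K_{i,t}$ with probability greater than $2^{-\lambda}$.

The algorithm in this definition may use unlimited computation.

**Definition 3.** Order the users' calls by round, and within a round by user. Give the distinct inputs the *labels* $1,2,\dots$ in order of first appearance. The *pattern* $\Pi$ records the sequence of labels called by each member in each round. The *pattern entropy* is
$$\Delta=H(\Pi\mid\sigma).$$

Suppose that each call carries a tag naming its purpose, that each tag is used with only one input, and that the schedule determines the tags each user calls. Then $\Delta=0$, however the inputs and messages are computed. In any scheme, $\Pi$ can be written with $2N$ symbols, each a label or a separator. Hence
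$$\Delta\le 2N\log(N+1). \tag{1}$$

## III. Synchronous Schemes

### A. Results

We begin with a class for which the argument is shorter and the bound is sharp up to a small constant.

**Definition 4.** A scheme is *synchronous* if $\Delta=0$, the members always agree on the key, and every user who ever calls a label calls it in the round in which that label first appears.

Old secrets may still be stored, combined and sent to other users. The restriction only forbids a user from making, for the first time, a call that another user made in an earlier round.

**Theorem 1.** *Every synchronous $\lambda$-secure scheme satisfies*
$$\frac BT\ \ge\ \lambda\left(\ln\frac nd-\frac nT\right).$$

For comparison, here is a version of the key trees of [3]–[5] in our model.

**Example 1.** Let $n$ and $d$ be powers of two, and let keys and oracle answers have $w$ bits. Place the slots at the leaves of a complete binary tree. The key of a leaf is its occupant's key. In key round $t$, refresh, from the bottom up, every internal vertex above a slot that has changed since the previous key round. In round 0, refresh all internal vertices. To refresh a vertex $v$ with children $v0$ and $v1$, the center sets
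$$\mathsf k_v=\mathcal O(v,t,0,\mathsf k_{v0})\quad\text{and broadcasts}\quad \mathsf k_v\oplus\mathcal O(v,t,1,\mathsf k_{v1}).$$
The root key is the group key. This scheme is synchronous, with $N=n(T+1)(\log n+1)$ and
$$\lambda=w-\log(2N+1),\qquad \frac BT\le w\left(\log\frac nd+1+\frac nT\right).$$
The details are in the Appendix.

The intuition behind Theorem 1 is as follows, for $d=1$. Each eviction exposes an oracle input that a given member computed from its secrets, and so reveals about $\lambda$ bits of information about them. After $a$ rounds, this information still concerns unexposed secrets with probability about $1/a$. A typical member therefore carries $\lambda\ln n$ bits of such information. When that member is evicted, these bits can be charged to the broadcasts, and they are never charged again.

### B. Proofs

The definitions and lemmas below apply to all schemes, synchronous or not.

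Fix a *history* $h=(\sigma,\pi)$, that is, a value of the schedule and pattern with positive probability. Write $H_h$ and $I_h$ for entropy and mutual information conditioned on $h$, and put
$$\iota(h)=-\log\Pr[\Pi=\pi\mid\sigma].$$

A *node* is a user or a label. For a user $i$, put $Y_i=W_i$. For a label $u$, let $X_u$ be its input, $Y_u=\mathcal O(X_u)$ and $Z_u=(X_u,Y_u)$. Let $\ell(S)$ be the logarithm of the alphabet size of $Y_S$.

For $i\in G_t$, the *list* $Q_i^t$ consists of node $i$ followed by the labels that $i$ has called through round $t$, in order of first call. Put $P_0=\emptyset$ and $P_{t+1}=P_t\cup Q_i^t$, where $i$ is evicted in round $t+1$. A node in $P_t\setminus P_{t-1}$ is *exposed in round $t$*. Put
$$F_t=(M_{\le t},Y_{P_t}).$$
Given $h$, we have the following facts.

- **(F1)** For a label $v\in Q_i^t$, the input $X_v$ is a function of $M_{\le t}$ and the values $Y_u$ of the nodes preceding $v$ in that list.
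- **(F2)** Consequently, $F_t$ determines $Z_v$ for every label $v\in P_t$. For $i\in G_t$, the set $Q_i^t\cap P_t$ contains only labels.
- **(F3)** The history determines whether the members agree in every key round. If they do, their final calls in key round $s$ have a common label $\kappa_s$. It first appears in round $s$, and it lies in $P_{s+1}$ if $s<T$.

Define the *deficiency*
$$\delta(S\mid F)=\ell(S)-H_h(Y_S\mid F).$$
It is at least $I_h(Y_S;F)$, obeys the chain rule, and does not decrease when $S$ or $F$ is enlarged.

Order the nodes by round of exposure. Within a round use the evicted user's list order, and put unexposed nodes last. Let $V_u$ consist of $M_{\le T}$ and the values of all nodes before $u$ in this order. If $u$ is an exposed label, then $V_u$ determines $X_u$ by (F1). Put
$$\mu(u)=\delta(\{u\}\mid V_u),\qquad \mu(S)=\sum_{u\in S}\mu(u),\qquad C=\mu(\text{all nodes}).$$
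Finally, put
$$g_t(i)=\delta(Q_i^t\setminus P_t\mid F_t),\qquad \Gamma=\sum_{t<T}\sum_{i\in G_t}g_t(i).$$
All these quantities are nonnegative functions of $h$.

Kurri, Prabhakaran and Sarwate [14, proof of Theorem 6] bound the total correlation that a broadcast creates among independent keys by the entropy of the broadcast. The first inequality below is an oracle version of that step. Its proof is a compression argument of the kind used in [15].

**Lemma 1.** $\mathbb EC\le B+\Delta$ *and* $\mathbb E\Gamma\le n\big(B+(T+1)\Delta\big)$.

*Proof:* Let $Y$ collect the values of all nodes. Given $\sigma$, a value of $(M_{\le T},\Pi,Y)$ determines every input $X_u$. It therefore prescribes all keys, and the oracle's answers at distinct specified inputs. Its probability is at most $2^{-\ell(\text{all nodes})}$, so
$$H(M_{\le T},\Pi,Y\mid\sigma)\ge\mathbb E\,\ell(\text{all nodes}).$$
By the chain rule,
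$$\mathbb EC=\mathbb E\,\ell(\text{all nodes})-H(Y\mid M_{\le T},\Pi,\sigma)\le H(M_{\le T},\Pi\mid\sigma)\le B+\Delta.$$

Let $\gamma_t(j)$ be $g_t(i)$ for the occupant $i$ of slot $j$. Then
$$\gamma_t(\sigma_{t+1})=\delta(P_{t+1}\setminus P_t\mid F_t)\le\mu(P_{t+1}\setminus P_t),$$
and hence $\sum_{t<T}\gamma_t(\sigma_{t+1})\le C$.

Define $\tilde\gamma_t(j)$ like $\gamma_t(j)$, but conditioning only on $\sigma$ and the pattern $\Pi_{\le t}$ through round $t$. It is a function of $(\sigma_{\le t},\Pi_{\le t})$, which is independent of $\sigma_{t+1}$. For each fixed schedule and slot, the mean of $\gamma_t(j)-\tilde\gamma_t(j)$ is a conditional mutual information between $Y_{Q_i^t\setminus P_t}$ and $\Pi$. It thus lies between zero and the entropy of $\Pi$ under that schedule. Therefore
$$\frac1n\sum_j\mathbb E\gamma_t(j)\le\mathbb E\tilde\gamma_t(\sigma_{t+1})+\Delta\le\mathbb E\gamma_t(\sigma_{t+1})+\Delta.$$
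Summing over $t$ proves the second inequality. ∎

The *guessing cost at time $s$* of a sequence of labels $v_1,\dots,v_k$ is
$$\sum_{j=1}^kH_h(X_{v_j}\mid F_s,Z_{v_1},\dots,Z_{v_{j-1}}).$$
Repeated labels and labels in $P_s$ contribute zero. Let $c_s(A)$ be the least cost of a sequence containing every label of $A$. It is nondecreasing in $A$ and nonincreasing in $s$.

**Lemma 2.** *Suppose that the scheme is $\lambda$-secure and that the members agree in $h$. For every key round $s$,*
$$c_s(\{\kappa_s\})\ge\lambda-\iota(h).$$

*Proof:* Fix a sequence of cost $c$ containing $\kappa_s$, and consider the following adversary for the schedule $\sigma$. It assumes that the pattern is $\pi$ and computes $F_s$ by running the evicted users. For each label in the sequence, it samples an input from the conditional law appearing in the cost and calls the oracle there. It outputs the key contained in its guess for $X_{\kappa_s}$. If any step is undefined, it gives up. It makes at most $2N$ calls.

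Given $\Pi=\pi$, the probability that all guesses are right is the expected product of the conditional probabilities of the true inputs. By Jensen's inequality this is at least $2^{-c}$. Security gives $2^{-\iota(h)-c}\le2^{-\lambda}$. ∎

For $i\in G_b$, let $v_1,v_2,\dots$ be the labels of $Q_i^b\cap P_b$ in list order. With $i$ and $b$ understood, write
$$e_s(v_j)=H_h(X_{v_j}\mid F_s,Z_{v_1},\dots,Z_{v_{j-1}}).$$
This quantity is nonincreasing in $s$.

**Lemma 3.** *Let $t_1\le\dots\le t_k\le b$, with $i\in G_{t_j}$ and $v_j\in Q_i^{t_j}$ for each $j$. Then*
$$g_b(i)\ge\sum_{j=1}^k e_{t_j}(v_j).$$

*Proof:* Put $S=Q_i^b\setminus P_b$ and $U_j=(F_{t_j},Z_{v_1},\dots,Z_{v_{j-1}})$. The pair $(U_j,X_{v_j})$ is determined by $U_{j+1}$ when $j<k$, and always by $F_b$. Hence
$$g_b(i)\ge I_h(Y_S;F_b)\ge\sum_jI_h(Y_S;X_{v_j}\mid U_j).$$
Every node preceding $v_j$ in the list lies in $S$ or is one of $v_1,\dots,v_{j-1}$. By (F1), $X_{v_j}$ is a function of $(Y_S,U_j)$. The $j$th term thus equals $e_{t_j}(v_j)$. ∎

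The harmonic sum in the next proof comes from the random order of evictions. In the symbolic model, Anastos et al. [10] obtain the corresponding logarithm from Bollobás's set-pair inequality.

*Proof of Theorem 1:* Here $\iota(h)=0$. Fix $b<T$ and a slot $j$, with occupant $i$ in round $b$.

Consider a key round $s<b$ with $i\in G_s$. The initial segment $Q_i^s\cap P_b$ of $v_1,v_2,\dots$ contains $\kappa_s$. By Lemma 2, the sum of $e_s$ over it is at least $\lambda$. Let $\Phi_s\subseteq Q_i^s\cap P_b$ be the shortest initial segment on which this sum is at least $\lambda$.

For $v\in\bigcup_s\Phi_s$, let $t(v)$ be the least $s$ with $v\in\Phi_s$. Since the sets $\Phi_s$ are initial segments, $t(v)$ is nondecreasing along the list. Each label is exposed in at most one of the intervals $[s+1:s+d]$. Lemma 3 therefore gives
$$g_b(i)\ge\sum_v e_{t(v)}(v)\ge\sum_s\ \sum_{v\in\Phi_s\cap(P_{s+d}\setminus P_s)}e_s(v). \tag{2}$$

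Now fix a key round $s<b$. Condition on $\sigma_{\le s}$ and on the multiset $\mathcal S=\{\sigma_{s+1},\dots,\sigma_b\}$. Suppose that $j\notin\mathcal S$. This is the event that $i\in G_s$, and it has probability $x^{b-s}$, where $x=1-1/n$.

By synchrony, everyone who ever calls a label of $Q_i^s$ has called it by round $s$. So a label of $Q_i^s\setminus P_s$ lies in $P_b$ exactly when it is in the round-$s$ list of the round-$s$ occupant of some slot in $\mathcal S$. The conditioning thus determines the sequence $Q_i^s\cap P_b$. It also determines $e_s$ on this sequence, because $\Delta=0$ and the variables involved are functions of $(\omega,\sigma_{\le s})$. Hence it determines $\Phi_s$.

The order of $\mathcal S$ is still uniformly random. Each label of $\Phi_s\setminus P_s$ is therefore exposed by round $s+d$ with probability at least $d/\max\{d,b-s\}$. Since $e_s$ vanishes on $P_s$, the term of (2) indexed by $s$ has expectation at least
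$$\lambda\,x^{b-s}\frac d{\max\{d,b-s\}}.$$

For each $a\ge1$, there are at least $(T-a)/d$ key rounds $s$ with $s+a<T$. Summing over $b$, averaging over $j$ and using Lemma 1, we obtain
$$B\ge\lambda\sum_{a\ge1}\frac{(T-a)x^a}{\max\{d,a\}}.$$
Finally,
$$\sum_{a\ge1}\frac{x^a}{\max\{d,a\}}\ge\sum_{a\ge1}\frac{x^a}a-\sum_{a=1}^d\Big(\frac1a-\frac1d\Big)\ge\ln n-\ln d,$$
while $\sum_{a\ge1}ax^a/\max\{d,a\}\le\sum_{a\ge1}x^a<n$. ∎

## IV. General Schemes

### A. Results

We now allow users to learn old oracle inputs and call them late. We also allow the pattern to depend on secret values. Assume $T\ge n$ and $d\le n/4$, and put
$$\Theta=1+\ln(8N),\qquad m=\lceil\Theta\log n\rceil,\qquad r=\left\lfloor\frac{\log(n/(4d))}{\log(2m+1)}\right\rfloor .$$

**Theorem 2.** *Every correct $\lambda$-secure scheme satisfies*
$$\frac BT\ \ge\ \frac{r(\lambda-8\Delta)}{20}-2\Delta.$$

**Corollary 1.** *Every correct $\lambda$-secure scheme with $\Delta\le\lambda/100$ has $B/T\ge\lambda r/40$. If also $N\le2^{(\log n)^{O(1)}}$ and $d\le n^{1-\epsilon}$ for a fixed $\epsilon>0$, then*
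$$\frac BT=\Omega\left(\frac{\lambda\log n}{\log\log n}\right).$$
*The condition on $\Delta$ holds whenever the schedule determines the pattern. It also holds for every scheme with $\lambda\ge200N\log(N+1)$.*

In particular, consider schemes whose number of calls is polynomial in $n$ and does not grow with the key length. No such family can rekey with $o(\log n/\log\log n)$ ciphertexts of $O(\lambda)$ bits each at every security level $\lambda$, whatever operations it uses.

Without synchrony, the center can influence the order in which old labels are exposed, and the symmetry used for Theorem 1 is lost. We replace it by geometrically growing time scales, as in the chronogram method of Fredman and Saks [16]. At each scale, either a member carries a further $\lambda$ bits of deficiency, or much older labels on its list have just been exposed and were costly to guess. The second alternative cannot be frequent. It uses up the deficiency of old labels, and a label that stays unexposed for long is held by few members.

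### B. Proofs

Let $p_t(u)$ be the fraction of members $i\in G_t$ with $u\in Q_i^t$.

**Lemma 4.** *With probability at least $7/8$, every exposed label $u$ satisfies*
$$\sum_{t<\tau}p_t(u)\le\Theta, \tag{3}$$
*where $\tau$ is its round of exposure.*

*Proof:* Fix $u\in[1:N]$. Given $(\omega,\sigma_{\le t})$ with $u\notin P_t$, the label is exposed in round $t+1$ with probability $p_t(u)$. Since $(1-p)e^p\le1$, the process
$$R_t=\mathbf 1\{u\notin P_t\}\exp\Big(\sum_{s<t}p_s(u)\Big)$$
is a nonnegative supermartingale with $R_0=1$. By the maximal inequality, it reaches $8N$ with probability at most $1/(8N)$. If it does not, then $R_{\tau-1}<8N$ and $p_{\tau-1}(u)\le1$ give (3). A union bound over $u$ completes the proof. ∎

The next lemma charges the guessing costs of successive exposures from one list to the deficiency of that list.

**Lemma 5.** *Let $s\le t_0<\dots<t_m$, let $i\in G_s\cap G_{t_m}$, and put $A=Q_i^s$. For every history,*
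$$\sum_{j=1}^mc_{t_{j-1}}(A\cap P_{t_j})\le\mu\big(A\cap(P_{t_m}\setminus P_{t_0})\big)+g_{t_m}(i).$$

*Proof:* Let $u_1,\dots,u_k$ be the labels of $A\cap(P_{t_m}\setminus P_{t_0})$, in the order used to define $\mu$. If $u_a$ is exposed in $[t_{j-1}+1:t_j]$, put
$$U_a=(F_{t_{j-1}},Z_{u_1},\dots,Z_{u_{a-1}}).$$
By (F2), $F_{t_{j-1}}$ already determines the pairs $Z_u$ from earlier intervals. Guessing the labels of each interval in order of exposure therefore gives
$$\sum_jc_{t_{j-1}}(A\cap P_{t_j})\le\sum_aH_h(X_{u_a}\mid U_a). \tag{4}$$

Put $A'=A\setminus P_{t_0}$ and $S=A\setminus P_{t_m}$. Since $s\le t_0$, (F1) shows that each $Z_{u_a}$ is a function of $(Y_{A'},F_{t_0})$. Also, $(U_a,Z_{u_a})$ is determined by $U_{a+1}$ when $a<k$, and always by $F_{t_m}$. Hence
$$
\begin{aligned}
\ell(A')&\ge I_h(Y_{A'};F_{t_m})+H_h(Y_S\mid F_{t_m})\\
&\ge\sum_aH_h(Z_{u_a}\mid U_a)+\ell(S)-g_{t_m}(i)\\
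&\ge\sum_a\Big(H_h(X_{u_a}\mid U_a)+\ell(\{u_a\})-\mu(u_a)\Big)+\ell(S)-g_{t_m}(i).
\end{aligned}
$$
The second line uses $S\subseteq Q_i^{t_m}\setminus P_{t_m}$. The third holds because $V_{u_a}$ determines $(U_a,X_{u_a})$. Since $A'$ is the disjoint union of $S$ and $\{u_1,\dots,u_k\}$, the $\ell$ terms cancel. The lemma now follows from (4). ∎

*Proof of Theorem 2:* Put $\lambda'=\lambda-8\Delta$. We may assume $\lambda'>0$ and $r\ge1$.

Call a history *good* if the members agree, (3) holds for all exposed labels, and $\iota(h)\le8\Delta$. Since $\mathbb E\iota=\Delta$, Markov's inequality, correctness and Lemma 4 show that the history is good with probability at least $5/8$. Fix a good history.

For $k\in[0:r]$, put $L_k=d(2m+1)^k$, so that $L_r\le n/4$. Call $(b,i)$ *admissible* if $L_r\le b<T$ and $i$ is a member throughout $[b-L_r:b]$. Call it *central* if both $(b,i)$ and $(b+L_r,i)$ are admissible. The number of central pairs is at least
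$$(T-2L_r)(n-2L_r)\ge nT/4. \tag{5}$$

For an admissible pair, let $s_k=s_k(b)$ be the least multiple of $d$ that is at least $b-L_k$. Then $b-L_r\le s_r<\dots<s_0<b$. For $k<r$, define
$$a_k(b,i)=c_{s_k}\big(Q_i^{s_{k+1}}\cap P_b\big).$$

*Step 1: Every scale contributes $\lambda'$.* Fix an admissible pair and put
$$D_k=(Q_i^{s_k}\setminus Q_i^{s_{k+1}})\cap P_b.$$
By (F3), $\kappa_{s_k}\in D_k$. Take a sequence attaining $a_k(b,i)$ and append the labels of $D_k$ in list order. Each appended label $v$ is preceded by all earlier labels of $Q_i^b\cap P_b$, so it costs at most $e_{s_k}(v)$. By Lemma 2,
$$\lambda'\le a_k(b,i)+\sum_{v\in D_k}e_{s_k}(v).$$
Apply Lemma 3, assigning time $s_r$ to the labels of $Q_i^{s_r}\cap P_b$ and time $s_k$ to those of $D_k$. Summing over $k$ gives
$$r\lambda'\le g_b(i)+\sum_{k<r}a_k(b,i). \tag{6}$$

*Step 2: Old labels contribute little.* Fix $k<r$ and write $L=L_k$. For an admissible pair $(b,i)$, put
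$$A=Q_i^{s_{k+1}(b)},\qquad t_j=b-(m-j)L\quad(j\in[0:m]).$$
Since $d\le L$,
$$s_{k+1}(b)\le b-2mL\le t_0. \tag{7}$$
Suppose that $j\ge1$ and $(t_j,i)$ is admissible. Then $s_k(t_j)\ge t_{j-1}$ and $s_{k+1}(t_j)\le s_{k+1}(b)$, so $a_k(t_j,i)\le c_{t_{j-1}}(A\cap P_{t_j})$. Lemma 5 yields
$$\sum_{\substack{j\in[1:m]\\(t_j,i)\text{ central}}}a_k(t_j,i)\le\mu\big(A\cap(P_b\setminus P_{b-mL})\big)+g_b(i). \tag{8}$$

Sum (8) over all admissible pairs. Each central pair $(b',i)$ appears $m$ times on the left, once for each of $b=b',b'+L,\dots,b'+(m-1)L$.

On the right, consider a label $u$ exposed in round $\tau$. It appears only when $\tau\le b<\tau+mL$, which allows $mL$ values of $b$. By (7), the user $i$ must then be a member with $u$ on its list in every round of $[\tau-mL:\tau-1]$. By (3), there are at most $n\Theta/(mL)$ such users. Thus $\mu(u)$ is counted at most $n\Theta$ times, and
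$$\sum_{(b,i)\text{ central}}a_k(b,i)\le\frac{n\Theta C+\Gamma}m. \tag{9}$$

*Step 3: Combining the bounds.* Sum (6) over the central pairs and use (5) and (9). Since $r\le\log n$, we have $r\le r\Theta\le m$. So every good history satisfies
$$\frac{nT}4\,r\lambda'\le\Gamma+\frac rm(n\Theta C+\Gamma)\le2\Gamma+nC.$$
The right side is nonnegative on all histories. Taking expectations and applying Lemma 1,
$$\frac5{32}Tr\lambda'\le3B+(2T+3)\Delta\le3B+5T\Delta.$$
Hence $B/T\ge\frac5{96}r\lambda'-\frac53\Delta$, which implies the theorem. ∎

*Proof of Corollary 1:* The first claim is trivial for $r=0$. For $r\ge1$, Theorem 2 gives
$$B/T\ge(0.046\,r-0.02)\lambda\ge\lambda r/40.$$
Since $N\ge n$, we have $\log(2m+1)=O(\log\log N)$, which gives the second claim. The last claim follows from (1). ∎

## V. Conclusion

We bounded the cost of multicast rekeying without restricting how messages are formed. Among synchronous schemes, coding improves on key trees by at most a constant factor. Among schemes with small pattern entropy and quasipolynomially many calls, it improves on them by at most a factor $O(\log\log n)$ when every replacement is followed by a rekeying.

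Two questions remain. The first is whether the factor $\log\log n$ can be removed. It arises because (9) is proved separately at each scale, and the same deficiency may be charged at several scales. The second is whether the dependence on $\Delta$ can be removed. This would cover schemes that make many calls relative to $\lambda$ in a pattern that depends heavily on secret values.

## Appendix: Details Omitted From Example 1

A union of at most $d$ leaf-to-root paths has at most $d-1$ vertices in the top $\log d$ levels, and at most $d$ in each remaining level. So at most $d\log(n/d)+d$ vertices are refreshed in each key round after the first. The first refreshes $n-1$ vertices. This gives the stated cost.

A member makes one call for each refreshed ancestor, and one final call. Each tag $(v,t,c)$ is used with a single input, in round $t$ only, by the members below the child $vc$. The scheme is therefore synchronous.

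For security, fix a schedule and a key round $t$. Each refresh uses two new oracle inputs. We may thus generate the execution through round $t$ by choosing all versions of the keys and all messages independently and uniformly, and then programming the oracle at two inputs per refresh.

Call a key version *compromised* if, when it was created, its subtree contained a user evicted by round $t$. If a refresh uses a compromised child key, the resulting key is also compromised, since the membership below that child has not changed since its key was created. The current root key is not compromised.

Give the adversary all compromised keys, and consider the experiment that omits the programming at inputs containing uncompromised keys. In it, the adversary's view is independent of the uncompromised keys. The tag of a call identifies at most one such key. Each call therefore hits an omitted input with probability at most $2^{-w}$, and the final guess is right with probability $2^{-w}$. The two experiments agree until a hit occurs. The success probability in the real experiment is thus at most $(2N+1)2^{-w}$.
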